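\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dg}{deg}
\newcommand{\cc}{\mathcal}

\begin{document}

\title[Embedding symmetric layer-rainbow Latin cubes]{A Short Proof of the Embedding Theorem for Symmetric Layer-Rainbow Latin Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a layer-rainbow Latin cube of order $n$, each of $n^2$ symbols appears once in each layer of an $n\times n\times n$ array.  Bahmanian found all pairs $m<n$ for which a symmetric cube of this kind of order $m$ can be embedded in one of order $n$.  We give a short, self-contained proof of his theorem.  The task is to extend a one-factorization of a hypergraph whose edges are singletons, pairs, and triples.  We color all singletons and pairs first, in such a way that one interval argument then distributes the triples.  This removes the parity analysis of the original proof, together with the four pairs of orders that it had to check individually.
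\end{abstract}

\maketitle

\section{Introduction}

Consider an $n\times n\times n$ array $L$ with entries from a set of $n^2$ symbols.  Its $3n$ \emph{layers} are the sets of cells on which one coordinate takes a given value, and $L$ is a \emph{layer-rainbow Latin cube} of order $n$ when each symbol appears once in each layer.  These arrays are Kishen's Latin cubes of the second order~\cite{Kishen}.  Bahmanian~\cite{BSym} calls such a cube \emph{symmetric} if
\begin{equation}\label{eq:sym}
 L_{ij\ell}=L_{j\ell i}=L_{\ell ij},\qquad
 L_{iij}=L_{jji},\qquad L_{iji}=L_{jij},\qquad L_{ijj}=L_{jii},
\end{equation}
where different letters stand for different indices.  He showed that the orders of symmetric cubes are the \emph{admissible} integers: $1$, $2$, and all $n\geq5$ with $n\not\equiv1\pmod3$.

A cube of order $m$ \emph{embeds} in a cube of order $n>m$ if, up to the names of indices and symbols, it is the subarray of the larger cube on $A\times A\times A$ for some $m$-set $A$.  For cubes that need not be symmetric, the condition for an embedding is $n\geq2m$~\cite{BLayer}.  Embeddings of symmetric Latin squares were treated by Cruse~\cite{Cruse}.  The related problem of extending one-factorizations of complete uniform hypergraphs was raised by Cameron~\cite{Cameron}, and was solved by Baranyai and Brouwer~\cite{BB} for edges of size at most three and by H\"aggkvist and Hellgren~\cite{HH} for every size.

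For $n>m$, write $q=n-m$.  The pair $(m,n)$ is \emph{feasible} if both orders are admissible, $(m,n)\ne(2,5)$, and
\[
\begin{cases}
 q\geq m,&q\not\equiv1\pmod3,\\[1mm]
 4m^2\leq q(3q+1),&q\equiv1\pmod3.
\end{cases}
\]
Solved for $n$, the last inequality reads $n\geq m+(\sqrt{48m^2+1}-1)/6$.  The purpose of this paper is to give a simpler proof of the main theorem of~\cite{BExt}.

\begin{theorem}[Bahmanian~\cite{BExt}]\label{thm:main}
Let $L$ be a symmetric layer-rainbow Latin cube of order $m$, and let $n>m$.  Some symmetric layer-rainbow Latin cube of order $n$ contains an embedded copy of $L$ if and only if $(m,n)$ is feasible.
\end{theorem}

The difficult part is sufficiency for $m\geq5$.  It amounts to deciding how many singletons, pairs, and triples of each type every color of a certain hypergraph should receive.  In~\cite{BExt}, the pairs and triples on the new vertices are settled last, by trading two triples of one color for three pairs.  This requires a bound on the number of colors having an odd number of such triples.  The bound is obtained from a table of intervals, sums of their endpoints in several residue classes, and a three-case parity argument.  The values $(m,q)=(5,6),(6,6),(6,8)$ are then checked numerically, and $(5,7)$ has a construction of its own.

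We settle all pairs before any triple, and we let one color contain pairs of both types.  No trade is then needed.  Each color has one free parameter, which ranges over an interval, and the pairs are placed so that the lower endpoints of these intervals are the positive parts of integers of a single sign.  Their sum is therefore either zero or given by a count of incidences.  No pair of orders with $m\geq5$ needs individual attention.

The framework is not new.  The hypergraph comes from~\cite{BSym}.  The reduction to counts of edge types, the counting bounds for necessity, and the construction for $m=2$ follow~\cite{BExt}.  Choosing the number of triples of one type from an interval is also done there, and in the $3$-uniform setting in~\cite[Section~5.2]{BII}.  Our contribution is the allocation in Lemma~\ref{lem:pairs}, the sign condition in Lemma~\ref{lem:triples} that it is designed to meet, and a shorter exclusion of $(2,5)$.  Everything we use is proved below.

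\section{Hypergraph form and proof of the theorem}

All congruences are modulo $3$.  Edges are sets of vertices, and parallel edges are allowed.  In an edge-colored hypergraph, $\dg_i(v)$ is the number of edges of color $i$ that contain $v$.  A \emph{one-factor} is a set of edges that partitions the vertex set, and a \emph{one-factorization} is a coloring whose classes are one-factors.

The hypergraph $\cc H_n$ has $n$ vertices, one copy of each singleton, three copies of each pair, and two copies of each triple.  Its vertices have degree $1+3(n-1)+(n-1)(n-2)=n^2$, which is thus the number of colors in a one-factorization.  The first lemma is from~\cite{BSym}.

\begin{lemma}\label{lem:cube}
Symmetric layer-rainbow Latin cubes of order $n$ correspond to one-factorizations of $\cc H_n$.  The subarray on $A\times A\times A$ corresponds to the edges contained in $A$.
\end{lemma}

\begin{proof}
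The identities~\eqref{eq:sym} group the cells into classes on which $L$ must be constant.  The cells of a class all use the same set $S$ of indices, and $S$ belongs to $1$, $3$, or $2$ classes according as $|S|=1$, $2$, or $3$.  Identify these classes with the copies of $S$ in $\cc H_n$, and symbols with colors.  A layer with fixed index $v$ meets such a class in one cell if $v\in S$, and misses it otherwise.  So symbol $i$ occurs $\dg_i(v)$ times in that layer.
\end{proof}

Partition the vertices of $\cc H_n$ into sets $A$ and $B$, where $A$ may be empty, and let $\cc G$ consist of the edges that meet $B$.  An edge has \emph{type} $\alpha^k\beta^\ell$ if it has $k$ vertices in $A$ and $\ell$ in $B$.  The next lemma goes back to Baranyai's method~\cite{Baranyai}.  It is a special case of Bryant's theorem~\cite{Bryant}, and also of the detachment theorem of~\cite{BI} used in~\cite{BExt}.  We include a standard recoloring proof in the spirit of~\cite{Bryant}.

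\begin{lemma}\label{lem:balance}
Any coloring of $\cc G$ can be changed, keeping the number of edges of each type in each color, so that $|\dg_i(u)-\dg_i(v)|\leq1$ for every color $i$ and all vertices $u,v$ in the same part.
\end{lemma}

\begin{proof}
Among the colorings with the given numbers, take one that minimizes $\sum_{i,v}\dg_i(v)^2$.  Fix $u,v$ in the same part, put $d_i=\dg_i(u)-\dg_i(v)$, and suppose that $d_k\geq2$ for some color $k$.  Replacing $u$ by $v$ gives a bijection $e\mapsto e'$ from the edges containing $u$ but not $v$ to those containing $v$ but not $u$.  Form a digraph on the colors by drawing, for each such $e$, an arc from the color of $e$ to the color of $e'$.  The outdegree of $i$ minus its indegree is $d_i$.  No arc leaves the set of colors reachable from $k$, so the $d_i$ have a nonpositive sum on that set.  Hence there is a directed path from $k$ to a color $\ell$ with $d_\ell<0$.

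For each arc of the path, exchange the colors of $e$ and $e'$.  This preserves the numbers of edges of each type in each color, the degrees of all vertices other than $u,v$, and every sum $\dg_i(u)+\dg_i(v)$.  It lowers $d_k$ by $2$, raises $d_\ell$ by $2$, and fixes the other $d_i$.  So $\sum_i d_i^2$ decreases, and with it the sum that we minimized.  This is a contradiction.
\end{proof}

\medskip
\noindent\textit{Reduction to edge counts.}
Let $|A|=m$ and $|B|=q$, and suppose that a one-factorization of $\cc H_m$ is given on $A$.  Its $m^2$ colors are \emph{old}.  We add
\[
 N=n^2-m^2=q(q+2m)
\]
\emph{new} colors.  The numbers of edges of $\cc G$ of each type are
\[
\begin{array}{c|c|c|c|c|c}
 \beta&\beta^2&\alpha\beta&\alpha^2\beta&\alpha\beta^2&\beta^3\\ \hline
 \rule{0pt}{13pt}q&3\binom q2&3mq&X=qm(m-1)&Y=mq(q-1)&Z=2\binom q3.
\end{array}
\]
Call a coloring of $\cc G$ \emph{exact} if it meets the following targets:
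\begin{equation}\label{eq:target}
 \Bigl(\sum_{v\in A}\dg_i(v),\ \sum_{v\in B}\dg_i(v)\Bigr)=
 \begin{cases}
 (0,q),&i\text{ old},\\
 (m,q),&i\text{ new}.
 \end{cases}
\end{equation}
Lemma~\ref{lem:balance} turns an exact coloring into one in which every old color is a one-factor on $B$ and every new color is a one-factor on $A\cup B$.  Together with the given coloring on $A$, this is a one-factorization of $\cc H_n$.  So an exact coloring is enough for an embedding, and exactness depends only on how many edges of each type each color has.  Note that the targets add up to $(mN,qn^2)$, which are the degree sums of $A$ and $B$ in $\cc G$.

\begin{lemma}\label{lem:necessity}
If some one-factorization of $\cc H_n$ extends one of $\cc H_m$, then $(m,n)$ is feasible.
\end{lemma}

\begin{proof}
Suppose that $\cc H_k$ has $f$ edge-disjoint one-factors.  Then $f\leq k^2$ by degrees.  If $k\equiv1$, each factor contains a singleton or at least two pairs, so
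\begin{equation}\label{eq:count}
 f\leq k+\frac32\binom k2=\frac{k(3k+1)}4.
\end{equation}
For $f=k^2$, this forces $k=1$.  Also $\cc H_3$ has no one-factorization, since each of its nine factors would contain one of the three singletons or one of the two triples.  Hence $m$ and $n$ are admissible.

An old color already covers $A$, so its other edges form a one-factor of the copy of $\cc H_q$ on $B$.  Taking $k=q$ and $f=m^2$ gives $q\geq m$, and $4m^2\leq q(3q+1)$ when $q\equiv1$.

Finally, a one-factor of $\cc H_5$ with $s$ singletons and $p$ pairs has $(s,p)=(0,1)$, $(1,2)$, $(2,0)$, $(3,1)$, or $(5,0)$.  Thus $p-s\leq1$, with equality only if $s\leq1$.  Over the $25$ factors of a one-factorization, $p-s$ sums to $30-5=25$.  So no factor has two singletons, whereas the two singletons of $\cc H_2$ must share a factor.  Hence $(m,n)\ne(2,5)$.
\end{proof}

From here on $n$ is admissible and larger than $1$, and $r\in\{0,1\}$ is defined by $n\equiv2r$.  The number of pairs in a one-factor of $\cc H_n$ without singletons is congruent to $r$.  We shall use only the two smallest possibilities, $r$ and $r+3$.

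\medskip
\noindent\textit{Orders one and two.}
These cases rest on the following construction from~\cite{BExt}.

\begin{lemma}\label{lem:small}
For every admissible $n\geq6$, some one-factorization of $\cc H_n$ gives all singletons the same color.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balance} with $A=\varnothing$, it suffices to share the edges among $n^2$ colors so that the edge sizes in each color add up to $n$.  Give all singletons to one color.  Give $r$ pairs to each of the other $n^2-1$ colors, and three more pairs to $\binom n2-r(n^2-1)/3$ of them.  This number is an integer between $0$ and $n^2-1$, and all pairs are used.  Since $n\geq2(r+3)$, each of these colors still lacks a nonnegative multiple of $3$.  The edge sizes of $\cc H_n$ add up to $n^2\cdot n$, so the triples exactly make up the shortfall.
\end{proof}

\medskip
\noindent\textit{Orders at least five.}
Let $(m,n)$ be feasible with $m\geq5$.  Then $q\geq m$ in every case, because $q(3q+1)\leq4q^2$.

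Suppose that the singletons and pairs of $\cc G$ have been colored.  Let $a_i$ be the amount by which color $i$ falls short of its target~\eqref{eq:target} on $A$, and let $3t_i$ be its shortfall on $A$ and $B$ together.  Thus color $i$ still needs $t_i$ triples, containing $a_i$ vertices of $A$ in all.  We call the partial coloring \emph{good} if
\begin{enumerate}
\item[(G1)] every $t_i$ is an integer, and $0\leq a_i\leq2t_i$;
\item[(G2)] $\sum_{i\text{ old}}t_i\leq Z$;
\item[(G3)] either $a_i\leq t_i$ for all new colors, or $a_i\geq t_i$ for all new colors.
\end{enumerate}

\begin{lemma}\label{lem:triples}
A good coloring of the singletons and pairs extends to an exact coloring of $\cc G$.
\end{lemma}

\begin{proof}
The shortfalls add up to the incidences of the triples, so
\begin{equation}\label{eq:totals}
 \sum_i a_i=2X+Y,\qquad \sum_i t_i=X+Y+Z.
\end{equation}
Color $i$ meets its target if it receives $x_i$, $a_i-2x_i$, and $t_i-a_i+x_i$ edges of types $\alpha^2\beta$, $\alpha\beta^2$, and $\beta^3$, respectively.  These three numbers are nonnegative when
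\[
 \max\{0,a_i-t_i\}\leq x_i\leq\lfloor a_i/2\rfloor,
\]
and this interval of integers is nonempty by (G1).  If $\sum_i x_i=X$, then~\eqref{eq:totals} shows that the other two types are used $Y$ and $Z$ times.  It therefore suffices to show that $X$ lies between the sum of the lower endpoints and the sum of the upper endpoints.

An old color has $a_i=0$, so both of its endpoints are $0$.  The upper endpoints thus add up to at least $(2X+Y-N)/2$.  This is at least $X$, since $Y-N=q\bigl((m-1)(q-3)-3\bigr)\geq0$.  By (G3), the lower endpoints add up either to $0$ or to
\[
 \sum_{i\text{ new}}(a_i-t_i)=X-Z+\sum_{i\text{ old}}t_i,
\]
which is at most $X$ by (G2).
\end{proof}

\begin{lemma}\label{lem:pairs}
The singletons and pairs of $\cc G$ have a good coloring.
\end{lemma}

\begin{proof}
\textit{Old colors.}
Define $c\in\{0,1,2\}$ by $q\equiv2c$.  Put $j=\min\{q,m^2\}$ if $q\equiv1$, and $j=1$ otherwise.  If $q\equiv1$, admissibility forces $m\equiv2$ and $n\equiv0$; hence $j\equiv1$ in all cases.  Give one singleton to each of $j-1$ old colors, and the remaining $q-j+1$ singletons to one more.  Give $c$ edges of type $\beta^2$ to each of the other $m^2-j$ old colors.  Every old color now lacks a nonnegative multiple of $3$.

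There are enough $\beta^2$-edges for this.  If $q\equiv1$, then either none is used, or $j=q$ and the number left is
\[
 3\binom q2-2(m^2-q)=\frac{q(3q+1)-4m^2}2\geq0.
\]
If $q\not\equiv1$, then $c\leq1$, and the number left is at least $3\binom q2-m^2\geq q^2-m^2\geq q(q-m)$.

When $q\leq m+1$ we take one further step.  Here admissibility forces $q\equiv0$, so $q\geq6$, and $m^2-1$ old colors are still empty.  Give three $\beta^2$-edges to each of as many of them as it takes to leave exactly $q(q-m)$ such edges.  At most $\binom q2\leq m^2-1$ colors are needed.

The old colors now satisfy (G1).  Let $P$ be the number of uncolored $\beta^2$-edges.  The edges inside $B$ have $q^3$ incidences, of which $2P+3Z$ are still uncolored, so
\[
 3\sum_{i\text{ old}}t_i=m^2q-(q^3-2P-3Z).
\]
Hence (G2) says that $2P\leq q(q^2-m^2)$.  This is clear if $q\leq m+1$, where $P=q(q-m)$.  If $q\geq m+2$, then $q^2-m^2\geq4(q-1)$, while $2P\leq3q(q-1)$.

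\smallskip
\noindent\textit{The number of pairs in a new color.}
There remain $M=3mq+P$ pairs.  The total shortfall of all colors is congruent to $nN$, and it equals $2M+3(X+Y+Z)$.  Therefore $M\equiv rN$.  Moreover,
\[
 rN\leq M\leq 3N/2.
\]
The upper bound follows from $P\leq3q^2/2$.  For the lower bound, $r=1$ implies $q\not\equiv1$, so that $P\geq q(q-m)=N-3mq$.  Thus $h=(M-rN)/3$ is an integer with $0\leq h\leq(3-2r)N/6$.  Call $h$ of the new colors \emph{heavy} and the others \emph{light}.  Each heavy color will receive $r+3$ pairs and each light color $r$ pairs, which accounts for all $M$.

If the new color $i$ receives $w_i$ edges of type $\alpha\beta$ and $p_i$ of type $\beta^2$, then $a_i=m-w_i$ is positive and $t_i=(n-2w_i-2p_i)/3$ is an integer.  Also
\begin{align}
 3(t_i-a_i)&=q-2m+(w_i-2p_i),\label{eq:sign}\\
 3(2t_i-a_i)&=2q-m-(w_i+4p_i).\label{eq:room}
\end{align}
It remains to place the $\alpha\beta$-edges so that~\eqref{eq:sign} does not change sign and~\eqref{eq:room} is nonnegative.  The $\beta^2$-edges then fill the other places.

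\smallskip
\noindent\textit{Placing the $\alpha\beta$-edges.}
If $q>4m$, any placement works, because $p_i\leq4$ and~\eqref{eq:sign} give $t_i>a_i$.  So assume that $q\leq4m$.  Then $3mq\leq N\leq6mq$.

For $r=0$ we have $h\leq N/2\leq3mq\leq M=3h$.  Spread the $3mq$ edges over the heavy colors as evenly as possible.  For $r=1$ we have $2h\leq N/3\leq3mq\leq N$.  Give two of the edges to each heavy color, and give the other $3mq-2h\leq N-h$ to distinct light colors.  The possible outcomes are as follows.
\[
\begin{array}{l|c|c}
 &(w_i,p_i)&w_i-2p_i\\ \hline
 r=0,\ 3mq\leq2h&(0,0),\ (2,1),\ (1,2)&0\text{ or }{-3}\\
 r=0,\ 3mq>2h&(0,0),\ (2,1),\ (3,0)&0\text{ or }3\\
 r=1&(1,0),\ (0,1),\ (2,2)&1\text{ or }{-2}
\end{array}
\]
In each row, \eqref{eq:sign} shows that the numbers $t_i-a_i$ lie in a set of two consecutive integers.  This gives (G3).

In each row we also have $w_i+4p_i\leq10$.  If $q\geq m+2$, then $2q-m\geq9$, so~\eqref{eq:room} is a multiple of $3$ that is at least $-1$, and hence is nonnegative.  If $q=m$, then $P=0$; if $q=m+1$, then $r=1$ and $M=N$, so $h=0$.  In both cases $w_i+4p_i\leq4<2q-m$.  This gives (G1).
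\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cube} we may work with one-factorizations, and Lemma~\ref{lem:necessity} shows that feasibility is necessary.  Let $(m,n)$ be feasible.  If $m\geq5$, Lemmas~\ref{lem:pairs} and~\ref{lem:triples} give an exact coloring of $\cc G$, and Lemma~\ref{lem:balance} turns it into the required extension.

If $m=2$, then $n\geq6$.  In the only one-factorization of $\cc H_2$, the two singletons share a color and each of the three pairs has a color of its own.  The factorization in Lemma~\ref{lem:small} induces this coloring on any two vertices.

If $m=1$, any one-factorization of $\cc H_n$ will do, and we have found one for $n=2$ and for $n\geq6$.  For $n=5$, give five colors a singleton and two pairs each, give twenty colors a pair and a triple each, and apply Lemma~\ref{lem:balance} with $A=\varnothing$.
\end{proof}

As an illustration, Table~\ref{tab:example} shows the outcome for $(m,q)=(5,7)$, the case that required a separate construction in~\cite{BExt}.  Here $r=0$, $j=7$, $P=27$, and $h=44$.

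\begin{table}[htbp]
\centering
\caption{Edge counts for embedding a cube of order five in one of order twelve.}
\label{tab:example}
$\begin{array}{l|r|cccccc}
 &\text{colors}&\beta&\beta^2&\alpha\beta&\alpha^2\beta&\alpha\beta^2&\beta^3\\ \hline
 \text{old}&7&1&0&0&0&0&2\\
 \text{old}&18&0&2&0&0&0&1\\
 \text{heavy}&17&0&0&3&0&2&0\\
 \text{heavy}&27&0&1&2&1&1&0\\
 \text{light}&37&0&0&0&1&3&0\\
 \text{light}&38&0&0&0&2&1&1\\ \hline
 \text{total}&144&7&63&105&140&210&70
\end{array}$
\end{table}

\end{document}
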